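\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Example}[Proposition]{Example}
\newtheorem{Remark}[Proposition]{Remark}

\title[Finiteness properties of groups of finite type]{Groups of finite type: an elementary proof of the equivalence of three finiteness properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radi proved that just-infiniteness, topological finite generation and strong completeness coincide for level-transitive groups of finite type, provided that a certain abelianization is torsion. That proof relies on the theorem of Nikolov and Segal, and hence on the classification of finite simple groups. We give a short proof that starts from the definitions and uses only elementary group theory and compactness. We also show that the torsion hypothesis is always satisfied, as Radi conjectured, so it can be removed from the statement.
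\end{abstract}

\maketitle

\section{Introduction}

An infinite profinite group is \textit{just-infinite} when all its non-trivial closed normal subgroups have finite index. A profinite group is \textit{topologically finitely generated} when some finite subset generates a dense subgroup, and it is \textit{strongly complete} when all its subgroups of finite index are open. The second property implies the third by a deep theorem of Nikolov and Segal \cite{NS}, which depends on the classification of finite simple groups.

This article compares the three properties for groups of finite type. These groups were defined by Grigorchuk in \cite{Gri05}. Each consists of the automorphisms of a regular rooted tree whose action on the $D$ levels below every vertex belongs to a prescribed finite group $\cP$. The number $D$ is the depth. For such a group $G$, a central role is played by $K=\St_G(D-1)$, the pointwise stabilizer of level $D-1$.

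In \cite[Theorem 1]{Radi}, Radi showed that the three properties are equivalent if $G$ is level-transitive and $K/\overline{K'}$ is torsion. That proof, the only one we know of, rests on three earlier theorems. The first is Grigorchuk's criterion for a branch group to be just-infinite \cite[Theorem 4]{Gri00}. The second is a sufficient condition for topological finite generation due to Bondarenko and Samoilovych \cite[Theorem 3]{BS}. The third is the theorem of Nikolov and Segal. We use none of these, and we obtain a stronger statement:

\begin{Theorem}\label{thm:main}
Let $G$ be a level-transitive group of finite type of depth $D$, and put $K=\St_G(D-1)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is just-infinite,
\item $G$ is topologically finitely generated,
\item $G$ is strongly complete,
\item $K/\overline{K'}$ is finite,
\item every non-trivial normal subgroup of $G$, closed or not, is open.
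\end{enumerate}
\end{Theorem}

The torsion hypothesis is absent because of the next result, which proves the torsion assertion of \cite[Conjecture 2]{Radi}. Its proof is a short computation with cycles.

\begin{Theorem}\label{thm:exponent}
Let $G$ be a group of finite type of depth $D$ with pattern group $\cP$, and put $K=\St_G(D-1)$. Then the exponent of $K/\overline{K'}$ divides the exponent of $\cP$.
\end{Theorem}

The rest of the proof of Theorem~\ref{thm:main} is essentially one idea, applied twice. The group $K$ contains commuting copies of itself, one below each vertex. A list of $2s$ generators, or a product of $2s$ commutators, can be cut in half and the halves placed below different vertices, where together they count as only $s$. This rearrangement has a bounded cost. It follows that the number of generators and the commutator width stay bounded along the congruence quotients of $K$. The first bound replaces the theorem of Bondarenko and Samoilovych, and the second replaces that of Nikolov and Segal.

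Several ingredients have precedents. Shortening products of commutators by means of commuting copies of a subgroup is a known device; see Nikolov \cite{Nik} for wreath products and Burago, Ivanov and Polterovich \cite{BIP} for displaceable subgroups. Our generators are a finite-level analogue of the recursively defined generators in \cite{Bon,BS}. The computation behind Theorem~\ref{thm:exponent} is modelled on the usual evaluation of the transfer. The double commutator in (iv)$\Rightarrow$(v) is the classical trick used for branch groups by Grigorchuk \cite{Gri00} and by Le Ma\^itre and Wesolek \cite{LW}, who call groups satisfying (v) strongly just infinite. The counting of subgroups in (iii)$\Rightarrow$(iv) follows \cite{Radi}. All of these steps are proved in full below.

The condition of Bondarenko and Samoilovych is stated in \cite{BS} to be necessary as well as sufficient, but \cite[Section 5.3]{Radi} reports that the argument for necessity is incorrect. Theorem~\ref{thm:main} shows that the statement itself is true. Here $\pi_n$ denotes restriction to the first $n$ levels.

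\begin{Corollary}\label{cor:BS}
A level-transitive group of finite type $G$ of depth $D$ is topologically finitely generated if and only if $\pi_n(\St_G(n-1))\leq \pi_n(\St_G(D-1))'$ for some $n\geq D$.
\end{Corollary}

\subsection*{Organization}
Section~\ref{sec:prelim} fixes the notation and records two basic facts. Section~\ref{sec:torsion} contains the proof of Theorem~\ref{thm:exponent}. In Section~\ref{sec:main} we give the two halving arguments and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:BS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
We write $\#S$ for the cardinality of a set $S$, and $[x,y]=xyx^{-1}y^{-1}$. The symbol $H'$ always means the abstract commutator subgroup of $H$, and closures are indicated by a bar.

\subsection{Groups acting on rooted trees}
Fix $d\geq 2$ and let $T$ be the tree of finite words in $\{1,\dots,d\}$. Its $n$-th level $\cL_n$ consists of the words of length $n$. We write $T^n$ for the tree truncated at level $n$, and $T_v$ for the subtree of words beginning with $v$. The group $\Aut(T)$ acts on the left, and $\pi_n\colon\Aut(T)\to\Aut(T^n)$ is the restriction map. The kernels $\St(n)$ of these maps form a base of neighbourhoods of the identity for a profinite topology. For $G\leq\Aut(T)$ we put $\St_G(n)=G\cap\St(n)$. We call $G$ \textit{level-transitive} if it is transitive on every $\cL_n$. In that case $G$ is infinite.

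The \textit{section} $g|_v\in\Aut(T)$ of $g$ at $v$ is defined by $g(vw)=g(v)\,g|_v(w)$. For $k\in\Aut(T)$, let $\delta_v(k)$ be the automorphism that sends $vw$ to $v\,k(w)$ and fixes all vertices outside $T_v$. Each $\delta_v$ is an injective homomorphism. The images of $\delta_v$ and $\delta_w$ commute when $v\neq w$ lie on the same level, and
\begin{equation}\label{eq:conj}
g\,\delta_v(k)\,g^{-1}=\delta_{g(v)}\bigl(g|_v\,k\,(g|_v)^{-1}\bigr).
\end{equation}

\subsection{Groups of finite type}

\begin{Definition}
Let $D\geq1$ and $\cP\leq\Aut(T^D)$. The \textit{group of finite type} of depth $D$ with pattern group $\cP$ is
\[
G_\cP=\{g\in\Aut(T) : \pi_D(g|_v)\in\cP\text{ for every vertex }v\}.
\]
\end{Definition}

This is a closed subgroup of $\Aut(T)$, and it contains all sections of its elements. Throughout the article,
\[
G=G_\cP,\qquad K=\St_G(D-1),\qquad K_n=\St_G(D-1+n)\quad(n\geq0).
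\]
The subgroups $K=K_0\geq K_1\geq\cdots$ are open and normal in $G$, and they form a base of neighbourhoods of the identity. The first lemma is the familiar branching property of $G$ (compare \cite[Section 7]{Gri05}).

\begin{Lemma}\label{lem:branch}
For all $m,n\geq0$ we have the internal direct product
\[
K_{m+n}=\prod_{v\in\cL_m}\delta_v(K_n),
\]
and $g\,\delta_v(K_n)\,g^{-1}=\delta_{g(v)}(K_n)$ for all $g\in G$.
\end{Lemma}

\begin{proof}
Let $k\in K_n$ and $v\in\cL_m$. Then $\delta_v(k)$ fixes level $D-1+m+n$. In particular, its section at a proper prefix of $v$ is trivial on $T^D$. Each of its other sections is trivial or is a section of $k$. Hence $\delta_v(k)\in K_{m+n}$. Conversely, any $h\in K_{m+n}$ equals $\prod_{v\in\cL_m}\delta_v(h|_v)$, and $h|_v\in K_n$. The product is direct because the factors have disjoint supports. The last assertion follows from \eqref{eq:conj}, since $g|_v\in G$ normalizes $K_n$.
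\end{proof}

The second lemma provides the room needed for halving.

\begin{Lemma}\label{lem:room}
Suppose that $G$ is level-transitive. For every sufficiently large $r$ there are a set $R\subseteq\cL_r$ of representatives of the $K$-orbits on $\cL_r$ and elements $t_u\in K$, for $u\in R$, such that the $2\#R$ vertices $u$ and $t_u(u)$ are pairwise distinct.
\end{Lemma}

\begin{proof}
As $G$ is infinite, $K\neq1$. So $K$ moves some vertex of $\cL_r$ for all large $r$. Since $K$ is normal in $G$ and $G$ is transitive on $\cL_r$, no vertex of $\cL_r$ is fixed by $K$. Take any set $R$ of orbit representatives, and any $t_u\in K$ that moves $u$.
\end{proof}

\section{The exponent of the abelianization}\label{sec:torsion}

Level-transitivity is not assumed in this section.

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Let $e$ be the exponent of $\cP$, so that $h^e\in K_1$ for all $h\in G$. If $g\in K$ fixes a vertex $v\in\cL_n$, put
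\[
\tau(g,v)=\delta_v\bigl((g|_v)^e\bigr)\in\delta_v(K_1)\leq K_{n+1}.
\]
This element acts as $g^e$ on $T_v$ and trivially elsewhere. Call it a \textit{local power of level $n$}. We claim that, modulo $K'$, it is a product of local powers of level $n+1$.

By Lemma~\ref{lem:branch}, $\tau(g,v)=\prod_w y_w$, where $w$ runs over the children of $v$, and $y_w\in\delta_w(K)\leq K$ acts as $g^e$ on $T_w$ and trivially elsewhere. Since $g$ commutes with $g^e$, we have $gy_wg^{-1}=y_{g(w)}$. As $g\in K$, this gives $y_{g(w)}\equiv y_w\pmod{K'}$. Now $g$ permutes the children of $v$. If the cycle through $w$ has length $\ell$, then its contribution to the product is congruent to
\[
y_w^{\ell}=\tau(g^\ell,w).
\]
This proves the claim.

For any $g\in K$, the element $g^e$ is a local power of level $0$. Applying the claim $n$ times gives $g^e\in K'K_{n+1}$. Therefore $g^e\in\bigcap_n K'K_{n+1}=\overline{K'}$.
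\end{proof}

\section{Finite generation, commutators and strong completeness}\label{sec:main}

\subsection{Halving generators}

\begin{Proposition}\label{prop:gen}
If $G$ is level-transitive and just-infinite, then $G$ is topologically finitely generated.
\end{Proposition}

\begin{proof}
First we find a finite set $S\subseteq K$ that lies in no proper closed normal subgroup of $K$. The $G$-conjugacy class of a non-trivial element of $K$ is a finite union of $K$-conjugacy classes. The closed subgroup it generates has finite index in $K$, because $G$ is just-infinite. Let $S$ consist of representatives of these $K$-classes and of the cosets of this subgroup in $K$.

Take $r\geq1$, $R$ and $t_u$ as in Lemma~\ref{lem:room}. Choose a finite set $F\subseteq K$ with $FK_r=K$ that contains $t_u$ and $\delta_u(S)$ for all $u\in R$. Put $s=\#F$. We claim that if $K/K_n$ can be generated by $2s$ elements, then so can $K/K_{n+r}$.

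Let $a_1,b_1,\dots,a_s,b_s$ generate $K$ modulo $K_n$, and define
\[
c_i=\prod_{u\in R}\delta_u(a_i)\cdot t_u\delta_u(b_i)t_u^{-1}\in K_r,
\qquad H=\langle F,c_1,\dots,c_s\rangle K_{n+r}.
\]
It suffices to show that $H=K$. Fix $u\in R$ and consider the subgroup
\[
M=\{k\in K:\delta_u(k)\in H\},
\]
which contains $S$ and $K_n$. In the direct product $K_r=\prod_{v\in\cL_r}\delta_v(K)$, the elements $c_i$ and $t_u^{-1}c_it_u$ of $H$ have $u$-components $\delta_u(a_i)$ and $\delta_u(b_i)$ respectively. Hence all the $a_i$ and $b_i$ normalize $M$. Thus $M$ is an open normal subgroup of $K$ containing $S$, and so $M=K$.

We have shown that $\delta_u(K)\leq H$ for all $u\in R$. Since $FK_r=K$ and $K_r$ fixes $\cL_r$, every vertex of $\cL_r$ has the form $f(u)$ with $f\in F$ and $u\in R$. By Lemma~\ref{lem:branch}, $H$ contains $K_r$, and therefore it contains $FK_r=K$. The claim follows.

Starting from the trivial group $K/K_0$, we find that for every $j$ some $2s$-tuple generates $K$ modulo $K_{jr}$. The sets of such tuples are closed and decrease with $j$, so by compactness they have a common element. This tuple generates a dense subgroup of $K$. Adding coset representatives of $K$ in $G$ finishes the proof.
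\end{proof}

\subsection{Halving commutators}

\begin{Proposition}\label{prop:comm}
If $G$ is level-transitive and $K/\overline{K'}$ is finite, then $K'$ is open.
\end{Proposition}

\begin{proof}
Let $Z_j$ be the set of products of $j$ commutators of elements of $K$, trivial commutators being allowed. Each $Z_j$ is compact. For $x,y,z,t\in K$ we have
\begin{equation}\label{eq:cost}
xyz=[xyx^{-1},xtx^{-1}]\cdot x\,(tyt^{-1})\,z.
\end{equation}
In words, replacing one factor of a product by a $K$-conjugate costs one commutator.

As $\overline{K'}$ is open, we can take $r\geq 1$, $R$ and $t_u$ as in Lemma~\ref{lem:room} with $K_r\leq\overline{K'}$. As $K/K_{2r}$ is finite, there is $q$ with $K'\subseteq Z_qK_{2r}$. Put $s=q+d^r$. We claim that
\[
K'\subseteq Z_{2s}K_n\quad\Longrightarrow\quad K'\subseteq Z_{2s}K_{n+r}.
\]
Assume the inclusion on the left. Since $q+d^r+s=2s$, it suffices to show that every $h\in K_{2r}$ lies in $Z_{d^r+s}K_{n+r}$.

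By Lemma~\ref{lem:branch}, $h=\prod_{v\in\cL_r}h_v$ with $h_v\in\delta_v(K_r)$. For each $v\notin R$, replace $h_v$ by a $K$-conjugate lying in $\delta_u(K_r)$, where $u\in R$ represents the orbit of $v$. By \eqref{eq:cost},
\[
h\in Z_{d^r-\#R}\prod_{u\in R}\delta_u(k_u)\qquad\text{for some }k_u\in K_r.
\]
We have $K_r\leq\overline{K'}\leq K'K_n\subseteq Z_{2s}K_n$, so $k_u\in a_ub_uK_n$ for some $a_u,b_u\in Z_s$. Then $\delta_u(k_u)\equiv\delta_u(a_u)\delta_u(b_u)$ modulo $K_{n+r}$. Conjugating each $\delta_u(b_u)$ by $t_u$ costs $\#R$ further commutators, and gives
\[
h\in Z_{d^r}\,c\,K_{n+r},\qquad\text{where}\quad c=\prod_{u\in R}\delta_u(a_u)\cdot t_u\delta_u(b_u)t_u^{-1}.
\]
The $2\#R$ terms of $c$ lie in distinct direct factors of $K_r=\prod_{v\in\cL_r}\delta_v(K)$, and each is a product of $s$ commutators within its own factor. Commutators in a direct product are computed componentwise, so $c\in Z_s$. The claim follows.

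Trivially $K'\subseteq Z_{2s}K_0$. Hence $K'\subseteq\bigcap_jZ_{2s}K_{jr}=\overline{Z_{2s}}=Z_{2s}$. So $K'=Z_{2s}$ is closed, and it equals the open subgroup $\overline{K'}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We prove the implications
\[
\text{(i)}\Rightarrow\text{(ii)}\Rightarrow\text{(iv)}\Rightarrow\text{(v)}\Rightarrow\text{(i)}
\qquad\text{and}\qquad
\text{(v)}\Rightarrow\text{(iii)}\Rightarrow\text{(iv)}.
\]
Write $A=K/\overline{K'}$ additively. By Theorem~\ref{thm:exponent}, $eA=0$ for some $e\geq1$.

\smallskip
(i)$\Rightarrow$(ii): This is Proposition~\ref{prop:gen}.

\smallskip
(ii)$\Rightarrow$(iv): Let $\Gamma$ be a finitely generated dense subgroup of $G$. Then $\Gamma\cap K$ is dense in $K$, and it is finitely generated because it has finite index in $\Gamma$. Its image in $A$ is a finitely generated abelian group of finite exponent, hence finite. This image is dense, so $A$ is finite.

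\smallskip
(iv)$\Rightarrow$(v): By Proposition~\ref{prop:comm}, $K_r\leq K'$ for some $r$. Let $N\neq1$ be normal in $G$, and choose $g\in N$ moving some vertex $v$, say $v\in\cL_m$. For $a,b\in\delta_v(K)$, the element $ga^{-1}g^{-1}\in\delta_{g(v)}(K)$ commutes with $a$ and $b$, so
\[
[a,b]=[a\cdot ga^{-1}g^{-1},b]=[[a,g],b]\in N.
\]
Thus $\delta_v(K_r)\leq\delta_v(K')\leq N$. By level-transitivity and Lemma~\ref{lem:branch}, $K_{m+r}\leq N$, so $N$ is open.

\smallskip
(v)$\Rightarrow$(i) and (iii): The group $G$ is infinite and its open subgroups have finite index, which gives (i). A subgroup of finite index contains a normal subgroup of finite index. The latter is non-trivial, hence open, which gives (iii).

\smallskip
(iii)$\Rightarrow$(iv): Suppose that $A=A/eA$ is infinite. For all $m,n\geq1$, multiplication by $m$ maps $A/nA$ onto $mA/mnA$, so $|A/mnA|\leq|A/mA|\,|A/nA|$. Hence $A/pA$ is infinite for some prime $p$ dividing $e$. An infinite vector space over $\mathbb{F}_p$ has uncountably many hyperplanes, and their preimages in $K$ are uncountably many subgroups of finite index in $G$. But $G$ has only countably many open subgroups, since each contains some $K_n$ and each $G/K_n$ is finite. So $G$ is not strongly complete.
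\end{proof}

\subsection{Corollaries and examples}

\begin{proof}[Proof of Corollary~\ref{cor:BS}]
For $n=D+r$, the condition in the statement says that $K_r\leq K'K_{r+1}$. If it holds, we apply $\delta_v$ for all $v\in\cL_j$ and use $\delta_v(K')\leq K'$ to get $K_{r+j}\leq K'K_{r+j+1}$ for every $j\geq0$. By induction $K_r\leq K'K_{r+j}$ for all $j$, that is, $K_r\leq\overline{K'}$. Conversely, $K_r\leq\overline{K'}$ implies $K_r\leq K'K_{r+1}$. So the condition holds for some $n\geq D$ exactly when $K/\overline{K'}$ is finite, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{Example}
Let $D=1$ and let $\cP\leq\Sym(d)$ be transitive, so that $G=K$ is the iterated wreath product of $\cP$. If $\cP$ is perfect, the condition of Corollary~\ref{cor:BS} holds with $n=1$. Otherwise, the map
\[
g\mapsto\Bigl(\prod_{v\in\cL_n}\pi_1(g|_v)\,\cP'\Bigr)_{n\geq0}
\]
is a continuous homomorphism onto the infinite abelian group $\prod_{n\geq0}\cP/\cP'$. So the properties in Theorem~\ref{thm:main} hold exactly when $\cP$ is perfect. This recovers \cite[Corollary 3]{Radi}, whose part on finite generation is due to Bondarenko \cite{Bon}.
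\end{Example}

\begin{Remark}
Level-transitivity cannot be omitted from Theorem~\ref{thm:main}. A finite group of finite type satisfies (ii) and (iii) but not (i). An infinite example that satisfies (iv) but not (ii) is given in \cite[Remark 2]{BS}.
\end{Remark}

\end{document}
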